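\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Darboux transformations of the discrete potential KdV equation:
a M\"obius family and the complete list}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wronskian and Grammian transformations of the discrete KdV and discrete
potential KdV equations come from Darboux transformations of the Hirota-Miwa
equation. We determine all pairs of nondegenerate solutions of the reduced
equations whose Hirota-Miwa linear systems are intertwined by a difference
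operator, of any order and with arbitrary coefficients. The known transformations
turn out to be insufficient for every seed. The missing family acts by a M\"obius
map on one sublattice and needs no eigenfunction. With this family the list is
complete: every pair is given by a single Casoratian formula, whose rows change
with the lattice site, and is joined by a chain of nonsingular elementary steps.
The part of the formula without eigenfunctions already carries any seed to any
nondegenerate solution on a finite rectangle.
\end{abstract}

\quad PACS numbers: 02.30.Ik, 05.45.Yv

\quad Mathematics Subject Classification: 37K35, 39A14, 39A36

\section{Introduction}

The Hirota-Miwa equation \cite{Hirota81,Miwa}
\begin{equation}\label{HM}
(a_1-a_2)\tau_{12}\tau_3+(a_2-a_3)\tau_{23}\tau_1+(a_3-a_1)\tau_{13}\tau_2=0
\end{equation}
governs a function $\tau$ of $n=(n_1,n_2,n_3)\in\Z^3$. The $a_i$ are distinct
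non-zero constants, and a subscript $i$ or $\bar i$ on a function of $n$ raises or
lowers $n_i$ by one. A solution without zeros has a potential $w$ and a linear
system, given by
\begin{equation}\label{LS}
w_j-w_i=(a_i-a_j)\frac{\tau\tau_{ij}}{\tau_i\tau_j},\qquad
\phi_i-\phi_j=(w_j-w_i)\phi .
\end{equation}
The reduction $a_3=-a_2$, $w_{23}=w$ leads to the discrete potential KdV (dpKdV)
equation, or H1 \cite{ABS},
\begin{equation}\label{H1}
(w_2-w_1)(w-w_{12})=a_1^2-a_2^2 .
\end{equation}
The function $u$ with $u_2=(w_2-w_1)/(a_1-a_2)$ then solves the discrete KdV (dKdV)
equation \cite{Hirota77}
\begin{equation}\label{dKdV}
\frac1{u_1}-\frac1{u_2}=\frac{a_1-a_2}{a_1+a_2}\,(u_{12}-u).
\end{equation}
Conversely, a solution $u$ without zeros determines $w$ up to an additive constant
on each of the sublattices $n_1+n_2$ even and $n_1+n_2$ odd. Our statements about
\eqref{H1} therefore apply to \eqref{dKdV} too.

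Shi, Nimmo and Zhang \cite{SNZ} reduced the Darboux and binary Darboux
transformations of \eqref{HM} \cite{Nimmo} to these two equations and obtained
Wronskian and Grammian solutions. In their notation our $w$ is $v-\sum a_in_i$, our
$\phi$ carries an extra factor $\prod a_i^{n_i}$, and our spectral parameter $z$ is
$a_2^2\lambda^2$. The elementary transformation of \eqref{H1} also follows from
loop group factorisation \cite{Schiff}, and its iterates have Casoratian form
\cite{ZPZ,LSZZ}. These works construct transformations but do not say whether there
are others. Such a result is known for a single second order hyperbolic operator
with infinite Laplace series. There every Darboux transformation is equivalent to a
product of gauge and elementary ones, by Shemyakova \cite{Shem} in the continuous
case and Smirnov \cite{Smirnov} in the discrete case. No reduction is imposed in
those theorems, and the elementary steps have leading coefficient one.

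Here we settle the question for \eqref{H1} and \eqref{dKdV}. We allow any difference
operator on $\Z^3$ between the linear systems \eqref{LS} of two solutions. It need
not respect the reduction, and its coefficients may have zeros. The answer contains,
besides the known transformations, operators whose leading coefficient vanishes on
half of the lattice. The simplest of them acts on one sublattice by
$w\mapsto-1/(w-c)$.

This simplest map has known relatives. A solution of the cross-ratio equation on one
sublattice and its Christoffel dual on the other form a solution of \eqref{H1}
\cite{BS}, and in these terms the map is a Goursat transformation \cite{HJ}. Its
action on $\tau$ has the form of the reproduction procedure for Bethe equations
\cite{MV,KV}. What we add is its place in Darboux theory, the closed form of its
iterates on any seed, its independence of the known transformations, and the
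completeness of the enlarged list.

The paper is arranged as follows. Section~\ref{s2} defines Darboux operators and
gives the M\"obius transformation for the Hirota-Miwa equation. Section~\ref{s3}
treats the reduction. The determinant formula is Proposition~\ref{formula}, and the
main result, its completeness, is Proposition~\ref{main}.
Proposition~\ref{indep} shows that the M\"obius family cannot be dropped for any
seed. Proposition~\ref{trans} is a lattice analogue of the transitivity of the
Geroch group \cite{Geroch,HE}.

\section{Hirota-Miwa equation}\label{s2}

\subsection{Darboux operators}

All functions are complex valued and finite at every site. We write $e_i$ for the
unit vectors and $T_i$ for the forward shifts. The linear system in \eqref{LS} says
that
\begin{equation}\label{chi}
\chi=\phi_i+w_i\phi
\end{equation}
does not depend on $i$. Its compatibility condition is the discrete potential KP
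(dpKP) equation \cite{NCWQ}
\begin{equation}\label{dpKP}
w_{12}(w_2-w_1)+w_{23}(w_3-w_2)+w_{13}(w_1-w_3)=0,
\end{equation}
or equivalently
\begin{equation}\label{dpKP2}
(w_2-w_1)_3\,(w_3-w_1)=(w_3-w_1)_2\,(w_2-w_1).
\end{equation}

Let $w$ and $\wh w$ solve \eqref{dpKP}. A \emph{Darboux operator} from $w$ to
$\wh w$ is a finite linear combination of the $T_1^{m_1}T_2^{m_2}T_3^{m_3}$,
$m\in\Z^3$, with arbitrary functions as coefficients, which maps every solution of
the linear system for $w$ to a solution of that for $\wh w$, and not all of them to
zero. After replacing $w$ by a translate, we may assume that all $m_i\ge0$. On
solutions $T_j=T_1+w_1-w_j$, so the operator can be put in the \emph{normal form}
\begin{equation}\label{nf}
\D=\sum_{j=0}^{J}d^{(j)}(n)\,T_1^j .
\end{equation}
We call the least possible $J$ its order.

The standard example \cite{Nimmo,SNZ} is
\[
\D\phi=C(\theta^{(1)},\dots,\theta^{(N)},\phi)/C(\theta^{(1)},\dots,\theta^{(N)}),
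\]
where the $\theta^{(a)}$ solve the linear system and
$C(f^{(1)},\dots,f^{(m)})=\det\big(T_1^{\,b-1}f^{(a)}\big)_{a,b=1}^m$ is the
Casoratian. Another example is $n_1T_2T_3+n_2T_1T_3+n_3T_1T_2$. It commutes with
$T_i-T_j$, so it is a Darboux operator from the vacuum $w=-\sum a_in_i$ to itself.
It does not commute with $T_2T_3$. Thus an operator between reduced solutions need
not respect the reduction.

\subsection{A M\"obius transformation of the dpKP equation}

Call $\ell=n_1+n_2+n_3$ the level of a site. Let $\mathcal L$ be a set of levels, no
two of them consecutive. For each $\ell\in\mathcal L$ choose a constant $c_\ell$
which is not a value of $w$ on that level. Put $q=w-c_\ell$ on these levels and
$q=1$ on all others.

\begin{proposition}\label{mob}
There is a solution $\wh w$ of \eqref{dpKP}, unique up to an additive constant on
each level outside $\mathcal L$, with $\wh w=-1/q$ on the levels in $\mathcal L$ and
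\begin{equation}\label{mobw}
\wh w_j-\wh w_i=\frac{q\,q_{ij}}{q_iq_j}\,(w_j-w_i)
\end{equation}
everywhere. It corresponds to $\wh\tau=q\tau$. The map
\begin{equation}\label{mobphi}
\wh\phi=\begin{cases}\chi-c_{\ell+1}\phi,&\ell+1\in\mathcal L,\\
\phi/q,&\ell+1\notin\mathcal L,\end{cases}
\end{equation}
takes solutions of the linear system for $w$ to solutions of that for $\wh w$.
\end{proposition}

\begin{proof}
On a level in $\mathcal L$, \eqref{mobw} follows from $\wh w=-1/q$. Any other level
is a triangular lattice, on whose edges \eqref{mobw} prescribes the increments
$qq_{ij}(w_j-w_i)$. Their sums around the two kinds of triangle are
\[
q\sum q_{ij}(w_j-w_i),\qquad q_{123}\sum q_k(w_{jk}-w_{ik}),
\]
taken over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. On each level $q$ is $1$
or $w$ minus a constant. So each sum is zero or a multiple of the left side of
\eqref{dpKP}, and $\wh w$ exists. It solves \eqref{dpKP2}, because \eqref{mobw}
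multiplies both sides by $qq_{123}/(q_1q_{23})$.

If $\ell+1\in\mathcal L$, then $\phi_i=\wh\phi-q_i\phi$ and $\wh\phi_i=\phi_i/q_i$.
Hence
\begin{equation}\label{mobchi}
\wh\phi_i+\wh w_i\wh\phi=-\phi ,
\end{equation}
which is independent of $i$. If $\ell+1\notin\mathcal L$, then either
$\wh\phi_i=\phi_i$ and $q_{ij}=1$, or $\wh\phi_i=\phi_{ij}+q_{ij}\phi_i$ for
$j\ne i$. In both cases
$\wh\phi_i-\wh\phi_j=q_{ij}(w_j-w_i)\phi=(\wh w_j-\wh w_i)\wh\phi$.
\end{proof}

\section{Reductions to the dKdV and dpKdV equations}\label{s3}

\subsection{From Darboux operators to Darboux matrices}

From now on $a_3=-a_2$, so $a_1^2\neq a_2^2$. A solution of \eqref{H1} on $\Z^2$ is
regarded as the solution $w(n_1,n_2-n_3)$ of \eqref{dpKP}. Put $t_i=z-a_i^2$. For
$z\ne a_1^2,a_2^2$, an \emph{eigenfunction} is a solution of the linear system with
$\phi_{23}=t_2\phi$. By \eqref{chi} and \eqref{H1}, eigenfunctions correspond to the
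solutions $\Phi=(\phi,\chi)^T$ on $\Z^2$ of the Lax pair
\begin{equation}\label{Lax}
\Phi_i=L^{(i)}\Phi,\qquad L^{(i)}=K(w,w_i;t_i),\qquad i=1,2,
\end{equation}
where
\[
K(x,y;t)=\mat{-y}{1}{t-xy}{x}=U(x)\Lambda(t)U(-y),
\]
\[
U(x)=\mat10x1,\qquad \Lambda(t)=\mat01t0 .
\]
We have $\det K=-t$, $K(x,y;0)=(1,x)^T(-y,1)$ and
\begin{equation}\label{two}
K(y,x';t')K(x,y;t)=U(y)\mat{t}{x-x'}{0}{t'}U(-y).
\end{equation}
In particular $K(y,x;t)=tK(x,y;t)^{-1}$. Also \eqref{two} is unchanged by
$(y,t,t')\mapsto(y',t',t)$ exactly when $(y'-y)(x-x')=t'-t$. So \eqref{H1} is the
compatibility condition of \eqref{Lax}. Below, $t$ and $t'$ always have the form
$z-\mathrm{const}$, and then \eqref{two} is $zI+O(1)$.

A \emph{Darboux matrix} from $w$ to $\wh w$ is a non-zero $2\times2$ matrix
$D(n;z)$, polynomial in $z$, with
\begin{equation}\label{DM}
D_iL^{(i)}=\wh L^{(i)}D,\qquad i=1,2 .
\end{equation}

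To compare matrices with operators, put $\eps_{2s}=(z^s,0)$ and
$\eps_{2s+1}=(0,z^s)$ for $s\in\Z$. A non-zero row of rational functions has an
expansion in the $\eps_j$ at $z=\infty$, and its \emph{order} is the largest $j$
that occurs. Right multiplication by $U(c)$, with $c$ bounded at infinity, keeps the
leading term. Right multiplication by $\Lambda(t)$ raises its index by one. Hence
$T_1^j\phi=Q^{(j)}\Phi$ for a polynomial row $Q^{(j)}$ with leading term $\eps_j$.
So at each site the operators \eqref{nf} correspond one to one to the polynomial
rows of order at most $J$. In particular, an operator in normal form which
annihilates all eigenfunctions has zero coefficients.

\begin{proposition}\label{descent}
Let $w,\wh w$ solve \eqref{H1}. If there is a Darboux operator of order $J$ from $w$
to $\wh w$, then there is a Darboux matrix from a translate of $w$ to $\wh w$ whose
first row has order at most $J$. Conversely, the first row of a Darboux matrix is a
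Darboux operator.
\end{proposition}

\begin{proof}
For $j=2,3$ the operator $(T_j-T_1-\wh w_1+\wh w_j)\D$ annihilates all solutions, so
its normal form is zero. The coefficient of $T_1^0$ gives
\begin{equation}\label{d0}
d^{(0)}_j\,(w_1-w_j)=(\wh w_1-\wh w_j)\,d^{(0)} .
\end{equation}
Use this with $j=2$ at $n$ and with $j=3$ at $n+e_2$. Since $w_{23}=w$ and
$\wh w_{23}=\wh w$,
\[
d^{(0)}_{23}\,(w_{12}-w)(w_1-w_2)=(\wh w_{12}-\wh w)(\wh w_1-\wh w_2)\,d^{(0)} .
\]
By \eqref{H1} this means $d^{(0)}_{23}=d^{(0)}$. The shift $S=T_2T_3$ preserves both
solution spaces. Therefore $S\D S^{-1}-\D=\D'T_1$, where $\D'$ is either zero or a
Darboux operator of order less than $J$ from $w_1$ to $\wh w$. After at most $J$
repetitions we reach a Darboux operator $\D$ which commutes with $S$. It maps
eigenfunctions to eigenfunctions with the same $z$, and the rows of $\D$ and
$(T_1+\wh w_1)\D$ form a Darboux matrix.

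Conversely, by \eqref{DM} the first row of a Darboux matrix determines the second,
so it is not identically zero. It gives an operator $\D$ for which the normal form
of $(T_j-T_1-\wh w_1+\wh w_j)\D$ annihilates all eigenfunctions and hence is zero.
\end{proof}

\subsection{Elementary transformations}

Define the order of a non-zero rational matrix $A$ by
\[
r=\ord\mat\alpha\beta\gamma\delta
=\max\{2\deg\alpha,\ 2\deg\beta+1,\ 2\deg\gamma-1,\ 2\deg\delta\}.
\]
Its \emph{symbol} $(\kappa,\kappa')\neq(0,0)$ consists of the coefficient of
$\eps_r$ in the first row and that of $\eps_{r+1}$ in the second. Then
$\ord AB\le\ord A+\ord B$ and
\begin{equation}\label{det}
\det A=(-1)^r\kappa\kappa'z^r+O(z^{r-1}).
\end{equation}
Multiplication by $U(c)$ on either side changes neither order nor symbol.
Multiplication by $\Lambda(t)$ raises the order by one. It keeps the symbol if done
on the right, and interchanges $\kappa$ and $\kappa'$ if done on the left. With
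\eqref{two} and \eqref{DM} this gives three facts about a Darboux matrix $D$.
\begin{enumerate}
\item[(a)] $\det D$ and $r=\ord D$ do not depend on $n$. The entries of the symbol
are interchanged at each lattice step, so $r$ is the order of the corresponding
operator.
\item[(b)] The leading term of $D$ in powers of $z$ is constant on each sublattice.
\item[(c)] If $D$ annihilates $(1,y)^T$ at $t=0$, then
$DK(x,y;t)^{-1}=DK(y,x;t)/t$ is polynomial of order $r-1$, for any $x$.
\end{enumerate}

Suppose $\det D$ has degree $N\ge0$. We call $k=r-N\ge0$ the \emph{defect} of $D$,
and call $D$ \emph{classical} if $k=0$. By \eqref{det} and (a), $D$ is classical
exactly when the leading coefficient of its operator has no zeros. Products and
adjugates of classical matrices are classical.

All the dpKdV transformations of \cite{SNZ} are classical. The $N$-fold Darboux
transformation is a monic operator of order $N$. In the reduced binary
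transformation the potential is $\omega(\phi,\rho)=(\phi_x\rho-\phi\rho_x)/(z-z')$,
where $\phi_x=\chi-w\phi$ and $z'$ is the parameter of the adjoint eigenfunction
$\rho$. On clearing these denominators, the $N$-fold binary transformation becomes a
monic operator of order $2N$.

We use four elementary transformations. The first three are classical.

\emph{Translations.} $L^{(i)}$ is a Darboux matrix from $w$ to $w_i$, and
$t_i(L^{(i)})^{-1}$ is one from $w_i$ to $w$.

\emph{Point symmetries.} These replace $w$ by $\zeta w+c$ on one sublattice and by
$\zeta^{-1}w+c'$ on the other. They are exactly the transformations given by
invertible Darboux matrices of order $0$. Indeed, such a matrix has $\beta=0$ and is
constant on each sublattice, with $\alpha$ and $\delta$ interchanged between the two.
For it, \eqref{DM} is equivalent to $\wh w=(\gamma+\delta w)/\alpha$ at the
neighbouring sites.

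\emph{Elementary Darboux transformations} \cite{SNZ,Schiff}. Let $(\theta,\eta)^T$
solve \eqref{Lax} at $z=z_0\ne a_1^2,a_2^2$, with $\theta$ nowhere zero, and put
$w'=\eta/\theta$. Then $(w'-w_i)(w-w'_i)=a_i^2-z_0$. By \eqref{two},
$B=K(w,w';z-z_0)$ is a Darboux matrix from $w$ to a solution $w'$. The matrix
$(z-z_0)B^{-1}$ has kernel spanned by $(1,w)^T$ at $z_0$, so the inverse step is of
the same kind.

\emph{M\"obius transformations.} Let $X$ be one sublattice, and let $c$ be a
constant which is not a value of $w$ on the other. In Proposition~\ref{mob} take for
$\mathcal L$ all levels of the other parity, with $c_\ell=c$. The increments
\eqref{mobw} are invariant under $T_2T_3$, so the constants can be chosen to give
$\wh w_{23}=\wh w$. Then
\begin{equation}\label{M}
\begin{aligned}
\wh w&=-1/(w-c)\quad\text{outside }X,\\
\wh w(m')-\wh w(m)&=(w(p)-c)(w(p')-c)\,(w(m')-w(m))
\end{aligned}
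\end{equation}
for each unit square with diagonals $\{m,m'\}\subset X$ and $\{p,p'\}$. The product
of the two diagonal differences is unchanged, so $\wh w$ solves \eqref{H1}. By
\eqref{mobphi} and \eqref{mobchi}, its Darboux matrix $M$ satisfies
\begin{equation}\label{g}
M=g:=\mat{-c}{1}{-1}{0}\quad\text{on }X .
\end{equation}
So $M$ has determinant $1$, order $1$ and defect $1$.

For example, take the vacuum and put $\xi=a_1n_1+a_2n_2+c$. Then \eqref{M} gives
\begin{equation}\label{ex}
\wh w=\frac1\xi\quad\text{outside }X,\qquad
\wh w=\frac{a_1^3n_1+a_2^3n_2-\xi^3}{3}\quad\text{on }X .
\end{equation}

\subsection{Iterated transformations in Casoratian form}

Take any site as the origin and put $\ell=n_1+n_2$. Let $\Psi(n;z)$ be the matrix
solution of \eqref{Lax} with $\Psi(0;z)=I$. It is rational in $z$, and is regular
and invertible for finite $z\neq a_1^2,a_2^2$. We need two sets of data.

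The first is an $N$-dimensional space $\Pi$ of linear functionals on rows $f(z)$.
Each functional is a finite combination of values and derivatives of the entries of
$f$ at finite points other than $a_1^2,a_2^2$. We require that
$f\mapsto\pi(zf)$ belongs to $\Pi$ whenever $\pi$ does. Applying a basis of $\Pi$ to
the first row of $\Psi$ gives functions $\theta^{(1)},\dots,\theta^{(N)}$. They are
ordinary eigenfunctions if each basis element is an evaluation at one point, and
they include Jordan chains in general.

The second is an integer $k\ge0$ and a rational function $c(z)$ bounded at infinity.
Expand the first entry of $\Psi(n;z)(1,c(z))^T$ at infinity as
$\sum_s\vartheta^{(s)}(n)z^s$. The first row of $\Psi U(c)$ has leading term
$\eps_\ell$, so
\begin{equation}\label{supp}
\vartheta^{(s)}=0\ \text{ for }\ell<2s,\qquad
\vartheta^{(s)}=1\ \text{ for }\ell=2s .
\end{equation}

Put $r=N+k$, $h=\lfloor(\ell+r-1)/2\rfloor$, $h'=\lfloor(\ell+r)/2\rfloor$ and
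\begin{equation}\label{F}
F^{[j]}=C\big(\theta^{(1)},\dots,\theta^{(N)},
\vartheta^{(h)},\vartheta^{(h-1)},\dots,\vartheta^{(h-j+1)}\big),\qquad F=F^{[k]}.
\end{equation}
The labels $h,h'$ are fixed by the site at which the determinant is evaluated; they
are not shifted from column to column. An empty determinant is $1$. By a rectangle
we mean a finite or infinite lattice rectangle containing a unit square. The
definition of a Darboux matrix and facts (a)--(c) make sense on any rectangle.

\begin{proposition}\label{formula}
Let $w$ solve \eqref{H1} on $\Z^2$, and suppose that $F$ has no zeros on a rectangle
$R$. Then
\begin{equation}\label{phihat}
\wh\phi=\frac1F\,C\big(\theta^{(1)},\dots,\theta^{(N)},
\vartheta^{(h')},\dots,\vartheta^{(h'-k+1)},\phi\big)
\end{equation}
is the first row of a Darboux matrix on $R$, of order $r$ and defect $k$, from $w$
to a solution $\wh w$ of \eqref{H1}. It satisfies
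\begin{equation}\label{uhat}
\wh w_2-\wh w_1=(w_2-w_1)\frac{FF_{12}}{F_1F_2},\qquad\text{that is,}\qquad
\wh u=u\,\frac{F_1F_{\bar2}}{F_{1\bar2}F}.
\end{equation}
For $k\ge1$,
\begin{equation}\label{what}
\wh w=\begin{cases}(-1)^{k-1}F^{[k-1]}/F,&\ell+r\text{ even},\\
(-1)^{k-1}F^{[k+1]}/F,&\ell+r\text{ odd}.\end{cases}
\end{equation}
\end{proposition}

For $k=0$ this is the $N$-fold Darboux transformation of \cite{SNZ,ZPZ}. For $N=0$,
$k=1$ it is \eqref{M}, with $X$ the even sublattice and $c=c(\infty)$.

\begin{proof}
We use the uniqueness argument familiar from Baker-Akhiezer functions \cite{Kr}. Put
$H=U(c)\diag(z^k,1)$ and
\[
W(n)=\{Q\Psi(n)H:\ Q\text{ a polynomial row},\ \pi(Q\Psi(n))=0
\text{ for all }\pi\in\Pi\}.
\]
Both $L^{(i)}$ and $t_i(L^{(i)})^{-1}$ are polynomial, so
\begin{equation}\label{incl}
t_iW(n)\subset W(n+e_i)\subset W(n).
\end{equation}
We identify $Q$ with the corresponding operator at $n$. The conditions defining
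$W(n)$ then read $Q\theta^{(a)}=0$. The row $Q\Psi U(c)$ has order $\ord Q+\ell$,
the same leading coefficient as $Q$, and first entry
$\sum_s(Q\vartheta^{(s)})z^s$. Therefore $\ord Q\Psi H\le\ell+j$ if and only if
\begin{equation}\label{cond}
\ord Q\le j\quad\text{and}\quad Q\vartheta^{(s)}=0\ \text{ for }\
\lfloor(\ell+j)/2\rfloor-k<s\le\lfloor(\ell+j)/2\rfloor .
\end{equation}
In all, these are $r$ linear conditions on the $j+1$ coefficients of $Q$. For
$j=r-1$ their determinant is $F$. Thus
\begin{equation}\label{crit}
F(n)\ne0\iff W(n)\text{ has no non-zero element of order less than }\ell+r .
\end{equation}

Let $n\in R$. Counting dimensions for $j=r$ and $j=r+1$ shows that $W(n)$ contains
unique elements
\[
f=\eps_{\ell+r}-\wt w\,\eps_{\ell+r-1}+\cdots,\qquad
f^*=\eps_{\ell+r+1}+0\cdot\eps_{\ell+r}+\cdots .
\]
The first of these defines $\wt w(n)$. By \eqref{incl}, $f_i+\wt w_if-f^*$ lies in
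$W(n)$, and it has order less than $\ell+r$. Similarly $f^*_i-t_if-\wt wf_i$ lies in
$W(n+e_i)$ and has order less than $\ell+r+1$. By \eqref{crit} both vanish. So the
matrix with rows $f,f^*$ solves \eqref{Lax} for $\wt w$. By \eqref{det} its
determinant has degree $\ell+r$. It is therefore invertible, and $\wt w$ solves
\eqref{H1}. It equals $\wt D\Psi H$ with $\wt D$ polynomial, so $\wt D$ is a Darboux
matrix. We have $\ord\wt D\le r$ by \eqref{cond}, and
$\deg\det\wt D=(\ell+r)-\ell-k=N$.

It remains to find the first row $Q$ of $\wt D$. Suppose $k=0$ or $\ell+r$ is odd.
Then $Q$ is monic of order $r$, and \eqref{cond} with $j=r$ shows that $Q\phi$ is
\eqref{phihat}. In particular $\ord\wt D=r$. For $\ell+r$ odd, the first entry of
$f$ gives $-\wt w=Q\vartheta^{(h-k)}=F^{[k+1]}/F$.

Suppose $k\ge1$ and $\ell+r$ is even, so that $h'=h+1$. By \eqref{supp}, the
condition $Q\vartheta^{(h+1)}=0$ says that $\ord Q\le r-1$. The leading term of $f$
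gives $Q\vartheta^{(h-k+1)}=1$. Hence
\[
Q\phi=\frac1F\,C\big(\theta^{(1)},\dots,\theta^{(N)},
\vartheta^{(h)},\dots,\vartheta^{(h-k+2)},\phi\big).
\]
The second entry of $f$ shows that $-\wt w$ is the coefficient of $T_1^{r-1}$ in
$Q$, which is $F^{[k-1]}/F$. In \eqref{phihat} the row of $\vartheta^{(h+1)}$ is
$(0,\dots,0,1)$, and expansion along it gives $\wh\phi=(-1)^kQ\phi$.

The factor $(-1)^k$ on one sublattice is the point symmetry $\wh w=(-1)^k\wt w$.
This proves \eqref{what}. Finally, the coefficient of $T_1^0$ in \eqref{phihat} is
$(-1)^rF_1/F$, because $h'(n)=h(n+e_1)$. So \eqref{uhat} is \eqref{d0} with $j=2$.
\end{proof}

\subsection{Completeness}

A solution of \eqref{H1} is called \emph{nondegenerate} if $w_i\ne w_{\bar i}$
everywhere, for $i=1,2$. This excludes folded solutions such as $w(|n_1|,n_2)$. For
$i=2$ it holds whenever $w$ comes from a $\tau$ without zeros, since
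$w_3=w_{\bar2}$. By \eqref{two}, nondegeneracy says that
$L^{(i)}L^{(i)}_{\bar i}\neq0$ at $z=a_i^2$. It is therefore preserved by any Darboux
matrix which is invertible at $a_1^2$ and $a_2^2$, and so by all four elementary
transformations.

\begin{proposition}\label{shift}
Let $D$ be a Darboux matrix of order $r$ between nondegenerate solutions. If
$\det D$ vanishes at $a_1^2$ or $a_2^2$, then $D$ is a translation followed by a
Darboux matrix of order $r-1$. In all cases $\det D\not\equiv0$.
\end{proposition}

\begin{proof}
Let $\det D$ vanish at $z=a_i^2$, and evaluate all matrices there. The kernel of
$L^{(i)}$ is spanned by $(1,w_i)^T$, and the image of $L^{(i)}_{\bar i}$ by
$(1,w_{\bar i})^T$. So \eqref{DM} gives functions $\mu,\nu$ with
\[
D(1,w_i)^T=\mu\,(1,\wh w_i)^T,\qquad
D(1,w_{\bar i})^T=\nu\,(1,\wh w_{\bar i})^T .
\]
By nondegeneracy both pairs of vectors are bases, so $\mu\nu=0$. Applying \eqref{DM}
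to $(1,w_{\bar i})^T$ gives $\nu_i(w_{\bar i}-w_i)=\nu(\wh w_{\bar i}-\wh w_i)$.
Hence $\nu_i$ and $\nu$ vanish together. For the other direction $j$, the matrix
$L^{(j)}$ is invertible. By compatibility it maps the image of $L^{(i)}_{\bar i}$
onto the corresponding line at $n+e_j$. Hence $\nu_j$ and $\nu$ also vanish
together. It follows that $\nu\equiv0$ or $\mu\equiv0$. By (c) we can divide $D$ on
the right by $K(w,w_{\bar i};t_i)$ or by $K(w,w_i;t_i)$ respectively, and these are
translations.

If $\det D\equiv0$, this division could be repeated indefinitely. But a non-zero
polynomial matrix has order at least $-1$.
\end{proof}

We can now state the main result.

\begin{proposition}\label{main}
For nondegenerate solutions $w,\wh w$ of \eqref{H1} on $\Z^2$, the following are
equivalent.
\begin{enumerate}
\item[(i)] There is a Darboux operator on $\Z^3$ from $w$ to $\wh w$.
\item[(ii)] Up to a translation and a point symmetry, $\wh w$ is obtained from $w$
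by Proposition~\ref{formula} with $R=\Z^2$.
\item[(iii)] A finite chain of translations, point symmetries, elementary Darboux
transformations and M\"obius transformations leads from $w$ to $\wh w$. Every
solution in the chain is finite and nondegenerate on all of $\Z^2$.
\end{enumerate}
If the operator in (i) has order $J$, then one can take $N+k\le J$ in (ii), and at
most $3J$ Darboux and M\"obius steps in (iii).
\end{proposition}

\begin{proof}
Each of (ii) and (iii) gives a Darboux matrix, and hence (i), by
Proposition~\ref{descent}. Assume (i). By Propositions~\ref{descent} and
\ref{shift}, after translating $w$ we have a Darboux matrix $D$ of order $r\le J$
which is invertible at $a_1^2$ and $a_2^2$. Put $N=\deg\det D$, $k=r-N$ and
$d=\lfloor r/2\rfloor$, and denote the entries of $D$ by
$\alpha,\beta,\gamma,\delta$ as before. By (a) there is a sublattice $X$ on which
$\kappa\ne0$ if $r$ is odd, and $\kappa'\neq0$ if r is even. On $X$ we then have
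$\deg\beta=d$ or $\deg\delta=d$ respectively.

\emph{Proof of (ii).} Take the origin in $X$ and put $G=D(0;z)$, so that
$D\Psi=\wh\Psi G$. Let $c=-\alpha/\beta$ for odd $r$ and $c=-\gamma/\delta$ for even
$r$, evaluated at the origin. This function is bounded at infinity. The first column
of $GU(c)$ is $(0,-\det G/\beta)^T$ or $(\det G/\delta,0)^T$, and its non-zero entry
has degree $N-d$. So $GH$ has order $r$, and both entries of its symbol are
non-zero. Right multiplication by $GH$ therefore raises the order of every row by
exactly $r$.

Consider the rows which are regular at the roots of $\det G$, modulo those of the
form $PG$ with $P$ regular there. This quotient has dimension $N$, and we take its
dual space as $\Pi$. Then $Q\Psi$ is annihilated by $\Pi$ exactly when
$Q\Psi G^{-1}=QD^{-1}\wh\Psi$ is regular at the roots. For polynomial $Q$ this says
that $QD^{-1}$ is polynomial. Hence
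\[
W(n)=\{P\,\wh\Psi(n)\,GH:\ P\text{ a polynomial row}\}.
\]
The element given by $P\neq0$ has order $\ord P+\ell+r\ge\ell+r$. By \eqref{crit},
$F$ has no zeros, so Proposition~\ref{formula} applies. The rows $f,f^*$ in its
proof come from rows $P$ of orders $0$ and $1$. So $\wt DD^{-1}$ is an invertible
Darboux matrix of order $0$ from $\wh w$ to $\wt w$, that is, a point symmetry.

\emph{Proof of (iii).} We use induction on $r$. The case $r=0$ is a point symmetry,
so let $r\ge1$. A step split off directly from $D$ might be singular at some site,
so we first move both solutions by an auxiliary transformation.

Fix $z_*$ different from $a_1^2$, $a_2^2$ and the roots of $\det D$. Let
$\Sigma=(\sigma,\varsigma)^T$ solve \eqref{Lax} at $z_*$, and put
$\wh\Sigma=D\Sigma$. Each requirement on $\Sigma$ below says that, at each site, a
certain non-zero linear form in $\Sigma(n)$ does not vanish. Together they exclude
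countably many lines from a two-dimensional complex space, so they can all be met.
We first require that the first entries of $\Sigma$ and $\wh\Sigma$ have no zeros.
They then define elementary Darboux transformations $B$ from $w$ to $w'$ and $\wh B$
from $\wh w$ to $\wh w'$. At $z_*$ the matrix $\wh BD$ annihilates $\Sigma$. By (c),
$D'=\wh BDB^{-1}$ is a Darboux matrix from $w'$ to $\wh w'$, of order $r$ and with
the same determinant as $D$.

Suppose $N\ge1$, and let $z_0$ be a root of $\det D$. Choose a non-zero solution
$\Theta=(\theta,\eta)^T$ of \eqref{Lax} at $z_0$ with $D\Theta=0$ at one site, and
hence at all sites. Then $D'$ annihilates $B\Theta$ at $z_0$. The first entry of
$B\Theta$ is $(\eta\sigma-\theta\varsigma)/\sigma$, and we require that it has no
zeros. By (c), $D'$ is then an elementary Darboux transformation followed by a
Darboux matrix of order $r-1$.

Suppose $N=0$. Then $\kappa\kappa'=0$ by \eqref{det}. So on $X$ we have
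$D=z^dE+O(z^{d-1})$, with $E$ constant by (b). If $r$ is odd, then $E_{12}\ne0$, and
we define a constant $c$ by $E_{11}+cE_{12}=0$. If $r$ is even, the first row of $E$
is zero and $E_{22}\ne0$, and we define $c$ by $E_{21}+cE_{22}=0$. In either case,
for any matrix with expansion $z^dE+O(z^{d-1})$, the product
\[
\mat\alpha\beta\gamma\delta g^{-1}
=\mat{\beta}{-\alpha-c\beta}{\delta}{-\gamma-c\delta}
\]
has order at most $r-1$. Now
$D'_1=(\wh B_1\wh L^{(1)})\,D\,(B_1L^{(1)})^{-1}$, and both bracketed factors are
$zI+O(1)$ by \eqref{two}. So $D'=z^dE+O(z^{d-1})$ outside $X$, with $E$ and $c$
independent of $\Sigma$. We require that $w'=\varsigma/\sigma\ne c$ on $X$. Then $w'$
has a M\"obius transformation $M$ which equals $g$ outside $X$. Since $\det M=1$,
the product $D'M^{-1}$ is a Darboux matrix, and by (a) its order is at most $r-1$.

In both cases two steps lead from $w$ to a solution which is joined to $\wh w'$ by a
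Darboux matrix of lower order, invertible at $a_1^2$ and $a_2^2$. One more step, the
inverse of $\wh B$, leads from $\wh w'$ to $\wh w$. This completes the induction.
\end{proof}

When none of the steps split off is singular, the auxiliary transformations can be
left out. The chain then has $N$ Darboux steps and $k$ M\"obius steps. In this sense
Proposition~\ref{formula} is the closed form of their iteration.

\subsection{Independence and transitivity of the M\"obius family}

\begin{proposition}\label{indep}
For every nondegenerate solution $w$ there is a sublattice $X$ with the following
property. For all admissible $c$, with at most one exception, no classical Darboux
matrix joins $w$ to its M\"obius transform \eqref{M}. In particular, this transform
cannot be reached from $w$ by any chain of dpKdV Darboux and binary Darboux
transformations, translations and point symmetries.
\end{proposition}

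\begin{proof}
Let $\mathcal A$ be the span over $\C(z)$ of the Darboux matrices from $w$ to
itself. An element of $\mathcal A$ is determined by its value at one site, and by
Proposition~\ref{shift} it is invertible unless it is zero. So it is determined by
its first column there, and $\dim\mathcal A\le2$. The trace of an element does not
depend on $n$, and $I\in\mathcal A$. Hence the traceless parts of all elements are
multiples of a single $Y\in\mathcal A$, which we may take to be polynomial.

If $Y=0$, choose any site $n$. Otherwise write $Y=z^dE+O(z^{d-1})$ at a site, with
$E\neq0$. If $E_{12}\ne0$, then $Y$ has order $2d+1$ and symbol $(E_{12},0)$. By (a),
its leading coefficient at a neighbouring site then has only a $(2,1)$ entry. So we
can choose a site $n$ at which $E_{12}=0$. Let $X$ be the sublattice containing $n$.

Suppose a classical matrix joins $w$ and $\wh w$. Taking the adjugate if necessary,
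we get a classical $D$ from $\wh w$ to $w$. Then $DM\in\mathcal A$, and its value at
$n$ is $Dg$. If $\ord D=2s$, the traceless part of $Dg$ has degree $s$, and its
leading coefficient has $(1,2)$ entry $\kappa\neq0$. This contradicts the choice of
$n$. If $\ord D=2s-1$, the traceless part is
\[
\kappa'z^s\mat{-1/2}{0}{-c}{1/2}+O(z^{s-1}),\qquad\kappa'\ne0 .
\]
This forces $Y\neq0$, and proportionality to $E$ determines $c$.
\end{proof}

For the vacuum, $Y=K(w,w;z)$, whose leading coefficient has only a $(2,1)$ entry. So
there is no exception, and none of the solutions \eqref{ex} is a classical transform
of the vacuum.

\begin{proposition}\label{trans}
Let $w$ be a nondegenerate solution on $\Z^2$. Let $\wh w$ be any solution of
\eqref{H1} on $R=\{0\le n_i\le m_i\}$, $m_i\geq1$, with $\wh w_i\ne\wh w_{\bar i}$
wherever both are defined. Then, up to a point symmetry, $\wh w$ is obtained from
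$w$ on $R$ by Proposition~\ref{formula} with $N=0$.
\end{proposition}

\begin{proof}
Fix $i$, and let $\mathcal O$ be the ring of rational functions regular at $a_i^2$.
The other Lax matrix is invertible over $\mathcal O$. So for $n\in R$ the module
$V(n_i)=\mathcal O^2\Psi(n)$ of rows depends only on $n_i$. These modules decrease as
$n_i$ grows. Each $V(j)$ contains $t_i^j\mathcal O^2$ and has codimension $j$ in
$\mathcal O^2$.

At $z=a_i^2$ the matrix $\Psi(m_ie_i)$ is a product of matrices of rank one. By
nondegeneracy any two consecutive factors have non-zero product, so the whole
product is non-zero. Hence $V(m_i)$ contains a row $\rho$ which does not vanish at
$a_i^2$. Comparing codimensions gives
\[
V(j)=\mathcal O\rho+t_i^j\mathcal O^2,\qquad0\le j\le m_i .
\]
The same holds for $\wh w$, with a row $\wh\rho$.

Some element of $SL_2(\mathcal O/t_i^{m_i}\mathcal O)$ maps $\wh\rho$ to $\rho$. The
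group $SL_2$ over $\C[z]/(t_1^{m_1}t_2^{m_2})$, a product of two local rings, is
generated by elementary matrices. So the two elements found for $i=1,2$ lift to a
single $G\in SL_2(\C[z])$. Then $\wh V(j)G=V(j)$ at both points, and
$D=\wh\Psi G\Psi^{-1}$ is polynomial for every $n\in R$. It is a Darboux matrix on
$R$ with determinant $1$. The proof of (ii) in Proposition~\ref{main} now applies on
$R$, with the origin moved to a site of $R\cap X$, and gives the result with $N=0$.
\end{proof}

\section{Conclusions}

We have found all Darboux transformations between nondegenerate solutions of the
dKdV and dpKdV equations that arise from the linear system of the Hirota-Miwa
equation. Operators which do not respect the reduction join no new pairs of
solutions. Operators whose leading coefficient has zeros do join new pairs, for
every seed, and they are accounted for by the M\"obius transformation \eqref{M}.
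Formula \eqref{phihat} covers every case, with the Wronskian transformations of
\cite{SNZ} as its part $k=0$. Its part $N=0$ uses no eigenfunctions and is already
transitive on finite rectangles, although the solution it gives there may be
singular outside the rectangle.

Two cases are not covered. We have not classified the transformations of degenerate
solutions, for which the proof of Proposition~\ref{shift} does not apply. Nor have
we classified the Darboux operators of the unreduced equation, for which
Proposition~\ref{mob} shows that zeros of the leading coefficient must also be
taken into account.

\end{document}
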